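\documentclass[pra,twocolumn,aps,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Exact measure synchronization of two quantum many-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Hamiltonian systems are measure synchronized when they cover the same region of their state space with the same invariant measure. Quantum signatures of this effect have been found numerically above a crossover in the coupling. We prove that the effect is exact for the full reduced density matrices and that it has no threshold. Two identical bosonic species on any connected finite lattice, with generic parameters, synchronize from every initial state, however weak their contact interaction. The evolution also exchanges their many-body states with arbitrarily small error. In the symmetric double well with $N$ atoms per species, this holds for generic couplings if and only if $N\not\equiv1 \pmod 4$. For the other $N$ the optimal exchange fidelity is $\cos^2[\pi/(N+1)^2]$. Three or more identical species fail to synchronize exactly at any coupling. The crossover survives as a change in the time that synchronization takes.
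\end{abstract}

\maketitle

\section{Introduction}

Synchronization has been a standard example of collective motion ever since the clocks of Huygens~\cite{Pik}. Its usual form needs dissipation. Hampton and Zanette found a conservative counterpart, measure synchronization (MS), in which two coupled subsystems follow different trajectories but share one invariant measure~\cite{HZ}. In classical models MS sets in at a critical coupling. The mean-field two-species Josephson junction is a well-studied case~\cite{Tian,RC}.

Qiu, Juli\'a-D\'{\i}az, Garcia-March and Polls brought MS into quantum many-body physics~\cite{Qiu}. They evolved two bosonic species in a double well numerically and found a crossover in the interspecies interaction. Above it the averaged energies merge, and the condensed fractions and number fluctuations become correlated. They suggested using the effect to pass quantum correlations from one species to the other. Later studies treated hybrid synchronization~\cite{Hybrid}, coupled Harper models~\cite{Sur} and, most recently, the role of quantum chaos in the double well~\cite{Le}. To our knowledge the evidence for quantum MS has remained numerical, and it concerns a few observables, selected initial states and finite times.

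In this article we apply the definition of Hampton and Zanette to the reduced density matrix itself and determine when it is satisfied. We prove that two identical species synchronize at arbitrarily weak generic coupling, from every initial state, on any connected lattice with generic site energies. For the symmetric double well we find exactly which particle numbers allow this. Every property of a species, including nonlinear ones such as its condensed fraction, then has the same long-time distribution for both species. The state transfer suggested in Ref.~\cite{Qiu} is achieved with arbitrary accuracy.

Two earlier ideas are close to ours. First, dynamical tunneling restores a classically broken symmetry in time-averaged expectation values, provided the spectrum is nondegenerate~\cite{DH}. Equality of measures is stronger, and we show that it can fail for a nondegenerate spectrum. Second, the theory of pretty good state transfer reduces approximate transfer to integer relations among energy levels~\cite{GKSS,BCGS}. Kempton, Lippner and Yau controlled such relations by Galois traces on graphs with a reflection symmetry, and also found a parity obstruction~\cite{KLY}. Their tool is an adjustable potential on the vertices, which here would be an interaction addressing individual Fock states. We borrow their trace argument but use only the physical parameters, whose number does not grow with the particle number. The symmetric double well has just two dimensionless ones.

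Section~\ref{sec:model} defines the model and the invariant measures. Section~\ref{sec:res} states and proves the results. Section~\ref{sec:exp} outlines a test with few atoms, and Sec.~\ref{sec:sum} concludes. The Appendix treats the classical limit and the time scales.

\section{Many-body Hamiltonian}
\label{sec:model}

Each of two species, $A$ and $B$, has $N\ge1$ bosons on a connected lattice of $M\ge2$ sites. With $\hbar=1$,
\begin{align}
\hat H&=\hat h\otimes1+1\otimes\hat h+U_{AB}\hat V,\label{H}\\
\hat h&=-J\hat K+\frac U2\sum_w\hat n_w^2+\sum_w\mu_w\hat n_w .
\end{align}
Here $\hat V=\sum_w\hat n_w\otimes\hat n_w$, and $\hat K=\sum_{\langle vw\rangle}(\hat a_v^\dagger\hat a_w+{\rm H.c.})$ is a sum over bonds. We take $J\neq0$. The space of one species has dimension $D$ and trace $\tr$. The symbol $\Tr$ denotes the trace over all species. The model of Ref.~\cite{Qiu} is the \emph{symmetric double well}, with $M=2$, $\mu_w=0$ and $D=N+1$.

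We call the parameters \emph{generic} if no nonzero homogeneous polynomial with rational coefficients vanishes at them. For the symmetric double well this refers to $(J,U,U_{AB})$ only. For almost every $\hat h$, all but countably many values of $U_{AB}$ are generic. In particular, generic couplings can be arbitrarily weak and of either sign.

Let $\rho_A(t)$ and $\rho_B(t)$ be the $D\times D$ reduced density matrices of $e^{-i\hat Ht}|\Psi\rangle$. Their invariant measures $\nu_A$ and $\nu_B$ are defined by
\begin{equation}
\int f\,d\nu_\sigma=\lim_{T\to\infty}\frac1T\int_0^T f(\rho_\sigma(t))\,dt
\end{equation}
for all continuous $f$. We say that $\Psi$ shows \emph{exact MS} if $\nu_A=\nu_B$. The two species then explore the same set of many-body states with the same frequencies. Their energies, condensed fractions, number fluctuations and pseudospin vectors have identical distributions.

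The operator $\hat S$ that exchanges the species commutes with $\hat H$. Choose a common eigenbasis with energies $E_i$, and call a level even or odd according to $S=\pm1$. A \emph{resonance} is an integer vector $c$ with
\begin{equation}
\sum_ic_i=0,\qquad\sum_ic_iE_i=0 .
\end{equation}
Let $\cG$ be the closure of the group of operators $e^{i\phi}e^{-i\hat Ht}$. By the Kronecker--Weyl theorem~\cite{Weyl}, $\cG$ consists of the matrices ${\rm diag}(e^{i\alpha_i})$ such that $\sum_ic_i\alpha_i\in2\pi\mathbb Z$ for every resonance. The same theorem identifies $\nu_\sigma$ with the distribution of the reduced state of $g\Psi$ for Haar-distributed $g\in\cG$. As in Refs.~\cite{GKSS,BCGS}, it follows that
\begin{equation}
\hat S\in\cG\iff\sum_{i:\,S_i=-1}c_i\ \text{is even for all resonances}.
\label{crit}
\end{equation}

If $\hat S\in\cG$, then $g\Psi$ and $\hat Sg\Psi$ have the same distribution, so every initial state shows exact MS. Moreover, the exchange fidelity
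\begin{equation}
F=\sup_{t>0}\,\min_\Psi|\langle\Psi|\hat Se^{-i\hat Ht}|\Psi\rangle|^2
\end{equation}
equals one.

\section{Results}
\label{sec:res}

\textbf{Theorem 1.} \emph{On every connected lattice, for every $N$ and for generic $(J,U,U_{AB},\mu_1,\dots,\mu_M)$, one has $\hat S\in\cG$. Hence every initial state shows exact MS, and $F=1$.}

This covers the double well with a generic tilt. Without a tilt there is an additional symmetry, and the answer depends on $N$.

\textbf{Theorem 2.} \emph{Consider the symmetric double well.}

\emph{(a) If $N\not\equiv1\pmod4$, then $\hat S\in\cG$ for generic $(J,U,U_{AB})$. This also holds for a set of rational pairs $(U_{AB}/U,\,2J/U)$ of density one.}

\emph{(b) If $N\equiv1\pmod4$, then for all couplings with $U_{AB}\ne0$ one has $\nu_A\neq\nu_B$ for almost every initial state, and}
\begin{equation}
F\le\cos^2\frac{\pi}{(N+1)^2}.
\label{F}
\end{equation}
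\emph{Equality holds for generic couplings.}

The particle numbers shown in the figures of Ref.~\cite{Qiu} all fall under (a). The proofs continue the energies analytically in the parameters, and rest on two observations.

\medskip
\emph{Generic resonances are identities.} Split the Hilbert space into symmetry sectors. In the unnormalized Fock basis, $\hat H$ is a linear function of the parameters with rational matrices as coefficients, and the sector projectors are rational. Consider the product of $\sum_ic_iE_{\pi(i)}$ over all permutations $\pi$ that preserve the sectors. It is symmetric in the levels of each sector, so it is a homogeneous polynomial in the parameters with rational coefficients.

If $c$ is a resonance at a generic point, this polynomial is zero. One of its factors therefore vanishes identically on any small ball of complex parameters in which each sector has simple spectrum. After relabeling within sectors, $\sum_ic_iE_i=0$ is thus an identity between analytic functions. It remains true after continuation along a closed path. Such paths permute the levels, and the permutations form the \emph{monodromy group}.

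\medskip
\emph{Avoided crossings give known permutations.} Levels are exchanged at complex branch points~\cite{BW,Kato}. We use this fact in the following form.

\textbf{Lemma 1.} \emph{Consider $A_0+sA_1+\lambda B$, with $A_0,A_1$ real diagonal and $B$ real symmetric with zero diagonal. Assume that no two basis states have equal entries in both $A_0$ and $A_1$. Call $\{\alpha,\beta\}$ a crossing pair if $A_{0,\alpha}=A_{0,\beta}$ and $B_{\alpha\beta}\ne0$, and define its width as}
\begin{equation}
r=2|B_{\alpha\beta}|/|A_{1,\alpha}-A_{1,\beta}| .
\end{equation}
\emph{Assume that the crossing pairs are disjoint. Label the levels by basis states for $|\lambda|\ll|s|\ll1$. Then for each $r$ there is a closed path that exchanges the two labels of every crossing pair of width $r$ and fixes all other labels.}

\emph{Proof.} Put $s=\lambda\zeta$. Uniformly for bounded $\zeta$, the levels are $A_{0,\alpha}+\lambda e(\zeta)+o(\lambda)$. Here $e(\zeta)$ runs over the eigenvalues of $\zeta A_1+B$ restricted to an eigenspace of $A_0$. For an unpaired state $e=\zeta A_{1,\alpha}$, and for a crossing pair
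\[
e=\frac{A_{1,\alpha}+A_{1,\beta}}2\,\zeta\pm\frac{A_{1,\alpha}-A_{1,\beta}}2\sqrt{\zeta^2+r^2}.
\]
Within one eigenspace these functions have different slopes at infinity, so they meet at only finitely many $\zeta$. Take a closed path that starts at large $\zeta$, avoids those points, and winds once around $ir$ and around no other branch point. For small $\lambda$ the exact levels stay distinct along it and undergo the same permutation as the $e(\zeta)$. $\square$

The labels used at different crossings agree. They are single valued wherever the hopping is small compared with all differences of diagonal elements. Any two starting points can be joined within that region, because the complement of finitely many complex hyperplanes is connected.

\medskip
\emph{Proof of Theorem 1.} We first show that the monodromy group of the single-species operator $\hat h$ contains every permutation of its $D$ levels.

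Fix a bond $\langle vw\rangle$ and occupations $(n_v,n_w)=(k,l)$ with $k\ge1$. Take $U\neq0$ and $\mu_w-\mu_v=U(k-l-1)$, with the potentials otherwise in general position. Apply Lemma 1 with $A_0=\hat h|_{J=0}$, $A_1=\hat n_w$ and $B=-\hat K$. Fock states with equal $A_0$ agree outside the bond, so they differ in $n_w$. The crossing pairs are $(k',l')\leftrightarrow(k'-1,l'+1)$ with $k'-l'=k-l$. They are disjoint, and the width $2\sqrt{k'(l'+1)}$ determines $(k',l')$. The group therefore contains the \emph{move}
\begin{equation}
(k,l)\leftrightarrow(k-1,l+1),
\end{equation}
performed simultaneously for all occupations of the other sites.

Call two Fock states equivalent if they are equal or if their transposition lies in the group. This is an equivalence relation, and the group permutes its classes. Moves with $k+l=N$ are single transpositions, which settles $M=2$. Since the lattice is connected, these moves also put all states with $N$ atoms on one site into a single class. For $M\ge3$ every move fixes one of these states, namely one whose occupied site is off the bond. So every move preserves that class. The moves connect all Fock states, so the class contains all of them, and the group contains all transpositions.

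It follows that the levels $e_\alpha$ of $\hat h$ obey no nontrivial identity $\sum_\alpha b_\alpha e_\alpha=0$ with $\sum_\alpha b_\alpha=0$. Otherwise $b_\alpha\ne b_\beta$ for some pair, and transposing that pair and subtracting would give $e_\alpha\equiv e_\beta$. In particular the sums $e_\alpha+e_\beta$ with $\alpha\le\beta$ are distinct functions.

At $U_{AB}=0$ each exchange sector thus has simple spectrum outside a proper algebraic set. Nearby, the levels of $\hat H$ are analytic functions $E^-_{\alpha\beta}$ with $\alpha<\beta$ and $E^+_{\alpha\beta}$ with $\alpha\le\beta$. The paths above, displaced slightly to avoid that set, permute the indices in all possible ways.

Now take a generic resonance, regard it as an identity, and average it over these permutations. The result has the form
\begin{align}
c_-\Tr_-\hat H+c_+\Tr_+\hat H+c_0\sum_\alpha E^+_{\alpha\alpha}&=0,\label{avg}\\
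c_-d_-+c_+d_++c_0D&=0.\label{avg2}
\end{align}
Here $\Tr_\pm$ is the trace over a sector, $d_\pm=D(D\pm1)/2$ is its dimension, and $c_-d_-$ is the sum of the original coefficients over the odd levels. Differentiating Eq.~(\ref{avg}) with respect to $U_{AB}$ at zero gives
\begin{equation}
c_-\Tr_-\hat V+c_+\Tr_+\hat V+c_0\sum_{\alpha,w}\langle e_\alpha|\hat n_w|e_\alpha\rangle^2=0 .
\label{der}
\end{equation}
The last sum is symmetric in the levels, hence a rational function of the parameters of $\hat h$. It equals $\sum_w\tr\hat n_w^2$ at $J=0$. It is strictly smaller for real parameters with $J\ne0$, because $\hat n_w$ then has off-diagonal elements in the eigenbasis. The other terms of Eq.~(\ref{der}) are constant, so $c_0=0$.

Equations (\ref{avg2}) and (\ref{der}) are now a linear system for $c_\pm$. Using $\Tr_\pm\hat V=\frac12\sum_w[(\tr\hat n_w)^2\pm\tr\hat n_w^2]$, its determinant is
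\[
\frac D2\sum_w\left[D\tr\hat n_w^2-(\tr\hat n_w)^2\right]>0 .
\]
Hence $c_-=0$, and the criterion (\ref{crit}) is met. $\square$

\medskip
We turn to the symmetric double well. In terms of pseudospins of length $j=N/2$, and up to a constant,
\begin{equation}
\hat H/U=(\hat J_z^A)^2+(\hat J_z^B)^2+2\varepsilon\hat J_z^A\hat J_z^B-\lambda(\hat J_x^A+\hat J_x^B),
\end{equation}
where $\varepsilon=U_{AB}/U$ and $\lambda=2J/U$. Write $(a,b)$ for the eigenvalues of $(\hat J_z^A,\hat J_z^B)$. Exchange acts as $(a,b)\mapsto(b,a)$, and the reflection $\hat P$ of the wells acts as $(a,b)\mapsto(-a,-b)$.

Each sector $(S,P)$ is a nearest-neighbor hopping problem on the wedge $a\ge|b|$. All points with $a>|b|$ are present. A point on the diagonal $a=b$ requires $S=+1$, and one on $a=-b$ requires $SP=+1$. With $m=(N+1)/2$, the dimensions are
\begin{equation}
\begin{array}{c|ccc}
(S,P)&(+,+)&(-,+)&(\pm,-)\\ \hline
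N\ \text{even}&(j+1)^2&j^2&j(j+1)\\
N\ \text{odd}&m(m+1)&m(m-1)&m^2
\end{array}
\label{dims}
\end{equation}

\textbf{Lemma 2.} \emph{For generic couplings, every resonance is constant on each of the four sectors.}

\emph{Proof.} Let $G$ be the monodromy group in the variables $(\varepsilon,\lambda)$. We first show that $G$ induces all permutations of each sector.

For an edge of the wedge, let $\xi$ be the midpoint value of the coordinate that changes and $\eta$ the value of the other one. The diagonal energies at its ends differ by $2(\xi+\varepsilon\eta)$. If $\eta\ne0$ they cross at $\varepsilon_0=-\xi/\eta$. Apply Lemma 1 with $s=\varepsilon-\varepsilon_0$ and $A_1=2ab$. Its first assumption holds because $a^2+b^2$ and $ab$ determine a point of the wedge.

Edges along $a$ have $|\varepsilon_0|>1$, and edges along $b$ have $|\varepsilon_0|<1$. The edges that cross at a given $\varepsilon_0$ are therefore parallel, with midpoints on one ray from the origin. They have different $\eta$, so they are disjoint. Their widths are
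\begin{equation}
r=\gamma\,\frac{\sqrt{m^2-\xi^2}}{2|\eta|},
\end{equation}
where $\gamma=1$, $\sqrt2$ or $2$ if zero, one or two ends lie on a diagonal. The fraction decreases strictly outward along the ray. An edge touches a diagonal only if $\big||\xi|-|\eta|\big|$ takes its smallest possible value, $1/2$, so only the innermost edge can have $\gamma>1$. The widths are thus distinct. In each sector, $G$ induces the transposition of the ends of every edge with $\eta\neq0$.

These edges connect each column $a={\rm const}$, and they join adjacent columns at $b\ne0$. They connect the whole sector, with two exceptions for even $N$: the origin in $(+,+)$ and, for $N\ge4$, the point $(1,0)$ in $(-,+)$. Suppose that $G$ fixed the level of such a point. That level would be single valued and locally bounded, hence entire in $(\varepsilon,\lambda)$. It grows at most linearly, so it would be affine. But the point has exactly one neighbor in its sector, which gives it a nonzero shift of order $\lambda^2$. So $G$ moves this level too, and induces all permutations of every sector.

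Let $W_s$ be the space of rational vectors supported on sector $s$ with zero sum. Each nonzero $W_s$ is a nontrivial irreducible representation of $G$. By Eq.~(\ref{dims}), only the two with $P=-1$ can have the same dimension. To distinguish them for $N\ge2$, take the edge from $(1,1)$ to $(1,0)$ if $N$ is even, and from $(\frac12,\frac12)$ to $(\frac32,\frac12)$ if $N$ is odd. It is present in $(+,-)$ and absent in $(-,-)$, and its width exceeds all others on its ray. Its path acts as a transposition in the first sector and trivially in the second. The nonzero $W_s$ are therefore pairwise inequivalent.

The rational vectors $c$ with $\sum_ic_iE_i\equiv0$ form a $G$-invariant space. If one of them had a nonzero component in $W_s$, this space would contain all of $W_s$. The levels of sector $s$ would then all coincide, which is false. $\square$

\medskip
\emph{Proof of Theorem 2(a).} If $N\equiv0$ or $3\pmod4$, both sectors with $S=-1$ have even dimension, and Lemma 2 gives the criterion (\ref{crit}). If $N\equiv2\pmod4$, the only sector of odd dimension is $(-,+)$. The condition $\sum_ic_i=0$ forces its coefficient to be even, and the criterion holds again.

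For rational couplings, the relations among the levels are invariant under the Galois group over $\mathbb Q$ of the characteristic polynomial. By Hilbert's irreducibility theorem, this group equals the Galois group over $\mathbb Q(\varepsilon,\lambda)$ outside a thin set of rational points. Thin sets have density zero when points are ordered by height~\cite{Serre}. The latter group contains $G$, so the last paragraph of the proof of Lemma 2 applies unchanged. $\square$

\medskip
\emph{Proof of Theorem 2(b).} For odd $N$ the single-species reflection has zero diagonal in the Fock basis. Hence $\Tr\hat P=\Tr(\hat P\hat H)=0$, and $c_i=P_i$ is a resonance for all couplings. By Eq.~(\ref{dims}) its sum over the odd levels is $-m$, which is odd for $N\equiv1\pmod4$. So $\hat S\notin\cG$, and for $g\in\cG$ the eigenphases $\beta_i$ of $\hat Sg$ obey
\[
\sum_iP_i\beta_i\equiv\pi\pmod{2\pi}.
\]
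If $\min_\Psi|\langle\Psi|\hat Sg|\Psi\rangle|=\cos\theta>0$, the $D^2$ eigenphases lie within $\theta$ of a common value. That value drops out of the sum, so $D^2\theta\ge\pi$. This is Eq.~(\ref{F}).

For generic couplings a resonance has sector values $c_{SP}$. The trace of $\hat J_z^A\hat J_z^B$ vanishes in the sectors with $P=+1$ and has opposite nonzero values in the other two. Differentiating the resonance in $\varepsilon$ therefore gives $c_{+-}=c_{--}$. With $\sum_ic_i=0$ we obtain $\sum_iP_ic_i=-D^2c_{--}$, while the sum over odd levels has the parity of $c_{--}$. Consequently
\begin{equation}
\hat S\,e^{i\pi\hat P/D^2}\in\cG ,
\label{near}
\end{equation}
and this element attains the bound.

It remains to show that the measures differ. For real $u$, let $\varphi_u$ be the ground state of $\hat h+2U_{AB}u\hat J_z$. This matrix is tridiagonal with nonzero off-diagonal elements, so $\varphi_u$ is nondegenerate and analytic in $u$. As $u\to\infty$ its components scale with $D$ different powers of $1/u$, so the $\varphi_u$ span the space. We can therefore choose $u\in(-j,j)$ such that $(\langle\varphi_u|\otimes1)|E_i\rangle\ne0$ for all $i$. The unit vectors $\chi$ with $\langle\chi|\hat J_z|\chi\rangle=u$ form a real hypersurface of the sphere, which finitely many complex hyperplanes cannot cover. So for one such $\chi$, the state $\Psi=\varphi_u\otimes\chi$ overlaps every $|E_i\rangle$.

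Suppose that $\nu_A=\nu_B$ for this state. Then $|\chi\rangle\langle\chi|$ lies in the support of $\nu_A$, so $g\Psi=\chi\otimes\varphi'$ for some $g\in\cG$. Energy conservation and uniqueness of the ground state give $\varphi'=e^{i\phi}\varphi_u$. Thus $g\Psi=e^{i\phi}\hat S\Psi$. Since all overlaps are nonzero, $g=e^{i\phi}\hat S$, a contradiction.

Some polynomial moment of $\nu_A-\nu_B$ is therefore nonzero at this $\Psi$. That moment is a polynomial in the components of $\Psi$ and their conjugates, so it vanishes only on a null set. $\square$

\medskip
The obstruction is small for large $N$. By Eq.~(\ref{near}), for generic couplings the states sampled by $\nu_A$ and $\nu_B$ can be paired within $2\pi/(N+1)^2$ in trace norm.

Lemma 2 also accounts for the equal-time correlations reported in Ref.~\cite{Qiu}.

\textbf{Corollary.} \emph{In the symmetric double well, fix generic values of $\Lambda=NU/2J$ and $\varepsilon$. Let the initial state be a product of coherent states, centered at an $N$-independent point that is not a mean-field equilibrium. There is a constant $C$ such that, for all $N\ge3$ and every single-species observable $\hat O$,}
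\begin{equation}
\overline{\big(\langle\hat O_A\rangle_t-\langle\hat O_B\rangle_t\big)^2}\le C\|\hat O\|^2\,\frac{\ln N}{\sqrt N},
\end{equation}
\emph{where the bar is the infinite-time average.}

\emph{Proof.} A nonzero resonance occupies at least two whole sectors, hence at least six levels. So the levels and their differences are nondegenerate, which is the hypothesis of the usual equilibration bound~\cite{Rei,LPSW}. The operator $\hat X=\hat O_A-\hat O_B$ is odd under exchange, so $X_{ii}=0$. With $p_i=|\langle E_i|\Psi\rangle|^2$, the left side equals
\[
\sum_{i\ne k}p_ip_k|X_{ik}|^2\le4\|\hat O\|^2\max_ip_i .
\]
Equation (\ref{pmax}) of the Appendix completes the proof. $\square$

The condensed fraction $\frac12+|\langle\hat{\mathbf J}\rangle|/N$ and the variance of the imbalance are Lipschitz functions of such expectation values. For large $N$ they therefore nearly agree between the species at most instants.

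\medskip
Finally, exact MS needs precisely two identical species. Classical systems of three oscillators can synchronize completely~\cite{Vin}, so part (b) below marks a difference between the two theories.

\textbf{Theorem 3.} \emph{On any connected lattice, exact MS fails for almost every product of coherent states in each of these cases.}

\emph{(a) There are two species with $N$ atoms each, and $\hat h_A-\hat h_B$ is not a constant.}

\emph{(b) There are $q\ge3$ identical species, and each pair is coupled by $U_{AB}\hat V$. Here the failure holds for every pair and all parameter values.}

\emph{Proof.} Let $\hat X=\hat O_1-\hat O_2$ compare two species. The expectation value of its time average in a product of coherent states is real analytic in the centers, and it determines that operator. If $\nu_1=\nu_2$ on a set of positive measure, the time average of $\hat X$ must therefore vanish. As in Mazur's argument~\cite{Mazur}, this implies $\Tr(\hat X\hat Q)=0$ for every conserved $\hat Q$.

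In case (a) take $\hat Q=\hat H$, and let $\hat O$ be the traceless part of $\hat h_A-\hat h_B$. Then $\Tr(\hat X\hat Q)=D\tr\hat O^2\ne0$.

In case (b) take $\hat O=\hat K$ and $\hat Q=\hat S_{23}\hat H$, where $\hat S_{23}$ exchanges species 2 and 3. The terms of $\hat H$ that are diagonal in the Fock basis do not contribute, because $\hat K$ has zero diagonal. For $i=1,2$, the trace $\Tr(\hat K_i\hat S_{23}\hat K_l)$ equals $D^{q-2}\tr\hat K^2$ if $(i,l)=(1,1)$, $(2,2)$ or $(2,3)$, and vanishes otherwise. Hence $\Tr(\hat X\hat Q)=JD^{q-2}\tr\hat K^2\ne0$. $\square$

\section{Proposal for an experimental test}
\label{sec:exp}

The theorems hold for every particle number, so they are best tested with few atoms, where the spectrum is small and atom losses are rare. Double wells containing two atoms in different internal states, with tunable interaction and tilt, have been realized~\cite{Mur}. They implement Eq.~(\ref{H}) with $N=1$, for which particle statistics plays no role.

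This case displays the obstruction most clearly. Without tilt, no interaction strength and no waiting time can exchange all states of the two atoms with fidelity above $1/2$. With a generic tilt, however small, the attainable fidelity is one. For $N=2$, $3$ and $4$ no tilt is needed.

To test exact MS, one would prepare the species in different states and measure their condensed fractions at many hold times. The two histograms should converge to the same distribution as the range of times grows. Theorem 3(a) shows that the single-species parameters must be matched. A mismatch $\delta\hat H$ changes the state by at most $t\|\delta\hat H\|$, which gives a sufficient tolerance for an experiment of duration $t$. We have not analyzed losses.

\section{Summary and conclusions}
\label{sec:sum}

Two identical bosonic species with generic parameters have the same invariant measure on the full space of reduced states. This holds for every initial state, every connected lattice and arbitrarily weak coupling. The reason is that the evolution comes arbitrarily close to exchanging the species, which also transfers any squeezed or fragmented state from one to the other. In the symmetric double well the only exceptional particle numbers are $N\equiv1\pmod4$, and for them we found the optimal fidelity. With three or more identical species exact MS is lost.

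These results concern infinite times. The Appendix shows how they fit with the observed crossover. For small oscillations, strong coupling nearly equalizes the averaged energies in a time independent of $N$, whereas at weak coupling this time diverges with $N$.

Our argument does not certify a prescribed rational pair of couplings, such as one used in a simulation. Our bound on the averaging time is crude, and we have no bound on the time needed for a complete exchange.

\appendix

\section{Classical limit and time scales}

We consider the symmetric double well with coherent initial states. Put $(\hat x,\hat y,\hat z)=2\hat{\mathbf J}/N$ and $\tau=2Jt$. Up to a constant, the classical energy in units of $NJ$ is $u_A+u_B+\varepsilon\Lambda z_Az_B$, where $u=-x+\Lambda z^2/2$. Each species obeys
\begin{equation}
\dot x=-\Omega y,\qquad\dot y=z+\Omega x,\qquad\dot z=-y,
\label{mf}
\end{equation}
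with $\Omega_A=\Lambda(z_A+\varepsilon z_B)$ and $\Omega_B=\Lambda(z_B+\varepsilon z_A)$. The Heisenberg equations are the same with symmetrized products. Constants $C$ below do not depend on $N$.

\medskip
\emph{Level populations.} Let $\mathbf s(\tau)$ collect the six classical components, and put $R(\tau)=\langle|\hat{\mathbf s}-\mathbf s(\tau)|^2\rangle_\tau$. Each term of $\dot R$ is a bounded operator placed between two components of $\hat{\mathbf s}-\mathbf s$. The Cauchy--Schwarz inequality gives $\dot R\le CR$. Since $R(0)=O(1/N)$, we have $R=O(1/N)$ on bounded time intervals. Also
\[
|\mathbf s(\tau)-\mathbf s(0)|\,|\langle\Psi(0)|\Psi(\tau)\rangle|\le\sqrt{R(0)}+\sqrt{R(\tau)} .
\]
Away from an equilibrium, the overlap is thus at most $C/(\tau\sqrt N)$ on some interval $0<\tau\le\tau_0$. The average of $e^{iE_it}\Psi(t)$ over this interval has weight $p_i$ on $|E_i\rangle$. Bounding its squared norm gives
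\begin{equation}
p_i\le\frac2{\tau_0}\int_0^{\tau_0}\min\Big(1,\frac C{\tau\sqrt N}\Big)d\tau=O\Big(\frac{\ln N}{\sqrt N}\Big).
\label{pmax}
\end{equation}

\medskip
In what follows $\Lambda>0$, and $\Delta(T)$ is the average of $\langle\hat u_A-\hat u_B\rangle$ over $0\le\tau\le T$. This is the energy difference used in Ref.~\cite{Qiu} to locate the crossover.

\medskip
\emph{Any nonzero coupling.} Fix any $\varepsilon\ne0$. We show that for each $N$, $\Delta(\infty)=0$ for all but finitely many $\Lambda$. We also show that for almost every $\Lambda$ and all large $N$,
\begin{equation}
|\Delta(T)|\le e^{CN^4\ln N}/T .
\label{upper}
\end{equation}
The same argument applies to every bounded single-species observable and every initial state.

With $\kappa=1/\Lambda$, the Hamiltonian is proportional to
\[
-\kappa(\hat x_A+\hat x_B)+\tfrac12(\hat z_A^2+\hat z_B^2)+\varepsilon\hat z_A\hat z_B .
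\]
Its discriminant $\prod_{i<k}(E_i-E_k)^2$ is a polynomial in $\kappa$ of degree at most $D^4$. As $\kappa\to\infty$, levels from different eigenspaces of $\hat x_A+\hat x_B$ separate with slope at least $2/N$. Within an eigenspace of dimension $n$, the remaining terms form a tridiagonal matrix $Y$ with off-diagonal elements $|b_l|\ge|\varepsilon|/N$.

If $v$ is the first basis vector, then
\[
|\det(v,Yv,\dots,Y^{n-1}v)|=\prod_l|b_l|^{n-l}.
\]
In the eigenbasis of $Y$, this determinant is the Vandermonde product of the eigenvalues times the components of $v$, each of modulus at most one. So the Vandermonde product is at least $\prod_l|b_l|^{n-l}$ in modulus. The leading coefficient of the discriminant is therefore nonzero, and at least $e^{-CN^4\ln N}$ for large $N$.

In particular the spectrum is simple for all but finitely many $\Lambda$. Operators odd under exchange then have zero diagonal, and $\Delta(\infty)=0$. The real $\kappa$ within $N^{-6}$ of a root have total length $O(N^{-2})$. By the Borel--Cantelli lemma, almost every $\kappa$ avoids them for all large $N$. The discriminant is then at least $e^{-CN^4\ln N}$. So is every gap, with a larger $C$, since all gaps are bounded above. Integrating the oscillating terms of the expectation value gives Eq.~(\ref{upper}).

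\medskip
\emph{Strong coupling.} Let $0<|\varepsilon|\le1$, and let
\[
\mathcal E=2+u_A+u_B+\varepsilon\Lambda z_Az_B
\]
be the classical excitation energy. For each species $1-x\le\mathcal E$ and $y^2+z^2=2(1-x)-(1-x)^2$. Write $[f]=f_A-f_B$. Equation (\ref{mf}) gives
\begin{align*}
[u]&=\tfrac12[y^2]+\tfrac12(1+\Lambda)[z^2]+O(\mathcal E^2),\\
\tfrac{d}{d\tau}[zy]&=-[y^2]+(1+\Lambda)[z^2]+O(\mathcal E^2),\\
\tfrac{d}{d\tau}(z_Ay_B&-z_By_A)=\Lambda\varepsilon[z^2]+O(\mathcal E^2).
\end{align*}
Hence $[u]=\dot\Gamma+O(\mathcal E^2/|\varepsilon|)$, where
\[
\Gamma=-\tfrac12[zy]+\frac{1+\Lambda}{\Lambda\varepsilon}(z_Ay_B-z_By_A)=O(\mathcal E/|\varepsilon|).
\]
Up to $O(1/N)$ in norm, a fixed polynomial in the scaled spins is the integral of its classical value against coherent-state projectors~\cite{Lieb}. These bounds therefore hold as operator inequalities with errors $O(1/N|\varepsilon|)$. Since $\mathcal E$ is conserved, for $T\ge1$ we obtain
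\begin{equation}
|\Delta(T)|\le\frac C{|\varepsilon|}\Big(\mathcal E^2+\frac{\mathcal E}T+\frac1N\Big),
\end{equation}
where $C$ depends only on $\Lambda$. For $|\varepsilon|\gg\mathcal E$ and large $N$, an initial difference of order $\mathcal E$ is reduced to a small fraction of itself for all $T\gg1/|\varepsilon|$.

\medskip
\emph{Weak coupling.} Here standard classical theory suffices. Let $\Lambda>1$, and let the initial energies $u_A\ne u_B$ lie in $(-1,1)$, as they do in Ref.~\cite{Qiu}. At $\varepsilon=0$ the motion is $z\propto{\rm cn}(\sqrt w\,\tau,k)$, with
\[
w=\sqrt{1+\Lambda^2-2\Lambda u},\qquad k^2=\frac{\Lambda^2-(w-1)^2}{4w}.
\]
As $u$ grows, $w$ decreases and $k$ increases. Each frequency thus has negative derivative with respect to its action, and the uncoupled system is isoenergetically nondegenerate. For such analytic systems with two degrees of freedom, Arnold's theorem keeps the actions arbitrarily close to their initial values for all time once the perturbation is small enough~\cite{Arn}.

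Combining this with $R=O(1/N)$ on bounded intervals gives, for small generic $\varepsilon$,
\[
\liminf_{T\to\infty}\lim_{N\to\infty}|\Delta(T)|>0,\qquad
\lim_{N\to\infty}\lim_{T\to\infty}\Delta(T)=0 .
\]
The unsynchronized regime is therefore a transient whose duration diverges in the classical limit.

\end{document}
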